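\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=3pt}
\setlist[enumerate,1]{label=\textup{(\arabic*)},ref=\arabic*}
\setlist[enumerate,2]{label=\textup{(\alph*)},ref=\alph*}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
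\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\smd}{\operatorname{\underline{mod}}}
\newcommand{\wS}{\widetilde S}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Selfinjective algebras of tilted type]{Derived equivalence classes of
selfinjective algebras of Euclidean and wild tilted type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Over an algebraically closed field of any characteristic, we classify
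the selfinjective algebras of Euclidean type and of wild tilted type up
to derived equivalence and up to stable equivalence. The two
classifications coincide. A complete invariant consists of the derived
category of a hereditary algebra, a positive integer, and the conjugacy
class of an autoequivalence. For the Kronecker quiver this conjugacy class
is the projective monodromy introduced by Asashiba (2026). We determine
the invariants that occur and list them in Euclidean type. We also show
that every stable equivalence of Morita type from a connected
selfinjective algebra to one of these algebras lifts to a derived
equivalence. This solves the liftability problem of Chan--Koenig--Liu
for the whole class. The main step is a transitivity theorem for
semiorthogonal decompositions whose two halves are related by a square
root of the Auslander--Reiten translation.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

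We work over an algebraically closed field $\kk$ of arbitrary
characteristic. Algebras are finite-dimensional, basic and connected,
and all categories and functors are $\kk$-linear. Two selfinjective
algebras are \emph{stably equivalent} if their stable module categories
are equivalent as $\kk$-linear categories.

Let $\Delta$ be a finite connected acyclic quiver. A selfinjective algebra
is of \emph{tilted type} $\Delta$ if it is isomorphic to an orbit algebra
$\widehat B/g$. Here $\widehat B$ is the repetitive category of a tilted
algebra $B$ of type $\Delta$, and $g$ is an \emph{admissible} automorphism:
it generates an infinite cyclic group acting freely on objects with
finitely many orbits. For Dynkin quivers these algebras are
representation-finite, and Asashiba \cite{Asa99} classified them up to
derived and stable equivalence. We solve the corresponding problem for
all other quivers:
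\begin{quote}
Classify the selfinjective algebras of Euclidean type and of wild tilted
type up to derived equivalence and up to stable equivalence.
\end{quote}
The Euclidean case contains all standard representation-infinite
domestic selfinjective algebras, by Skowro\'nski \cite[\S1.5]{Sko}.
Solutions were known for several subclasses, notably the weakly symmetric
and the one-parametric algebras \cite{BHS04,BHS06,BS16,ZZ} and the
multifold extensions of tree type \cite{Asa02,AK}.

Our invariant appears, for the Kronecker quiver, in a recent paper of
Asashiba \cite{Asa26}. He shows
that an automorphism of the repetitive Kronecker category can mix
parallel arrows in a way that no choice of repetitive bases removes, so
that the orbit algebra is nonstandard. He detects this by comparing the
automorphism with the transport of lines defined by zero products. The
result is a conjugacy class in $\mathrm{PGL}_2(\kk)$, the projective
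monodromy. That transport is the cosyzygy functor on modules of length
two (Remark~\ref{rem:Kronecker}), and so this class is a special case of
the monodromy defined below.

From now on $\Delta$ is not Dynkin. Put $\cD=D^b(\md\kk\Delta)$, and let
$\tau$ be its Auslander--Reiten translation. A triangle autoequivalence has
\emph{degree} $r$ if it moves the transjective components of $\cD$ as the
shift $[r]$ does. Let $A=\widehat B/g$. By Happel's theorem
$\smd\widehat B\simeq\cD$, so $g$ acts on $\cD$. After replacing $g$ by its
inverse if necessary, it has degree $r\ge1$. We call
\begin{equation}\label{eq:monodromy}
 \rho=\tau^{-\lfloor r/2\rfloor}\,g\,[-r]
\end{equation}
the \emph{monodromy} of $g$, and $(\cD,r,\rho)$ the \emph{monodromy type}
of $A$. Two such triples $(\cD,r,\rho)$ and $(\cD',r',\rho')$ are
\emph{equivalent} if $r=r'$ and $F\rho'\cong\rho F$ for some triangle
equivalence $F\colon\cD'\to\cD$.

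A \emph{simple-minded system} in $\smd A$ is a finite set of objects with
endomorphism ring $\kk$, with no nonzero morphisms between distinct
members, such that every object is an iterated extension of members.

\begin{maintheorem}
Let $A$ and $A'$ be selfinjective algebras of Euclidean or wild tilted
type.
\begin{enumerate}
\item\label{item:classification} The following conditions are equivalent:
\begin{enumerate}
\item $A$ and $A'$ are derived equivalent;
\item $A$ and $A'$ are stably equivalent;
\item $A$ and $A'$ have equivalent monodromy types.
\end{enumerate}
\item\label{item:realization} Let $r\ge1$, and let $\rho$ be a triangle
autoequivalence of $\cD$ of degree $0$. Put $\phi=\rho$ if $r$ is even and
$\phi=\rho^2\tau^{-1}$ if $r$ is odd. Then $(\cD,r,\rho)$ is the monodromy
type of an algebra if and only if $\phi$ has finite order on $K_0(\cD)$.
\item\label{item:lifting} Every simple-minded system in $\smd A$ which is
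stable under the Nakayama functor is the image of the simple modules of an
algebra of tilted type under a stable equivalence induced by a derived
equivalence. If $\Lambda$ is any selfinjective algebra and
$\Phi\colon\smd\Lambda\to\smd A$ is a stable equivalence of Morita type,
then $\Phi$ is induced by a standard derived equivalence, and $\Lambda$ is
of tilted type.
\end{enumerate}
\end{maintheorem}

Parts (\ref{item:classification}) and (\ref{item:realization}) solve the
classification problem. Corollaries~\ref{cor:tree} and \ref{cor:cycle}
turn them into a complete list in Euclidean type. Part (\ref{item:lifting})
answers the liftability problem of Chan--Koenig--Liu \cite[\S2]{CKL} for
these algebras. The answer is known to be positive in finite
representation type \cite{Asa03,CKL} and negative in general
\cite[\S2]{CKL}.

The difficult case is that of odd $r$. The automorphism $g$ then has no
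invariant decomposition of $\widehat B$ into copies of $B$. Consequently,
a derived equivalence between two tilted algebras does not visibly give one
between the orbit algebras. Instead, $\widehat B$ determines a
semiorthogonal decomposition $\cD=\langle\rho\cA,\cA\rangle$. We prove that
all decompositions of this form are connected by elementary moves
(Theorem~\ref{thm:transitive}), and that each move lifts to
$D^b(\md\widehat B)$. No classification by quivers and relations is used.

Section~\ref{sec:conventions} fixes conventions.
Section~\ref{sec:rigidity} recovers a repetitive category from the
position of its simple modules in $\cD$. Section~\ref{sec:invariance}
proves that the monodromy type is a stable invariant.
Section~\ref{sec:roots} proves the transitivity theorem, and
Section~\ref{sec:lifting} uses it to construct tilting complexes. We
assemble the proof of Theorem~A in Section~\ref{sec:proof}.
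Section~\ref{sec:list} gives the Euclidean list and compares it with the
published classifications.

\section{Conventions and the monodromy}\label{sec:conventions}

We collect the facts about $\cD$ and about repetitive categories that are
used below. The general reference is \cite{Hap}.

Sets of objects are taken up to isomorphism, and $\cong$ between functors
means isomorphism of linear functors. We write $D=\Hom_\kk(-,\kk)$ and
$\Hom^*(X,Y)=\bigoplus_j\Hom(X,Y[j])$. A set of objects \emph{generates}
the smallest thick subcategory containing it. The notation
$\langle\cX,\cY\rangle$ denotes the thick subcategory generated by $\cX$
and $\cY$, and includes the assertion that $\Hom^*(\cY,\cX)=0$. Longer
brackets are read in the same way.

Let $\cC\subseteq\cD$ be the full subcategory on the Auslander--Reiten
component containing the indecomposable projective modules. Its quiver is
$\ZZ\Delta$. Let $\cH$ be the additive closure of $\cC$ and the regular
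modules. The Serre functor of $\cD$ is $\tau[1]$, and we put
$\nu=\tau[2]$. We use the following facts.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item Each indecomposable object $X$ lies in $\cH[i]$ for a unique integer
$i=\deg X$. A triangle autoequivalence of degree $r$ maps $\cC$ onto
$\cC[r]$ and $\cH$ onto $\cH[r]$.
\item A section $\Sigma$ of $\cC$ is a tilting complex with hereditary
endomorphism algebra $H_\Sigma$. It identifies $\cD$ with
$D^b(\md H_\Sigma)$. On the successors of $\Sigma$ in $\cC$, this
identification is the functor $\Hom(\Sigma,-)$. Any finitely many objects
of $\cH$ are modules with respect to $\tau^N\Sigma$ for all large $N$.
\item A triangle autoequivalence whose restriction to a section is
isomorphic to the inclusion is isomorphic to the identity. This holds
because every triangle autoequivalence of $\cD$ is standard
\cite[Theorem~1.8]{MY}.
\end{enumerate}
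The last assertion of (D2) gives
\begin{equation}\label{eq:hereditary}
 \Hom(\cH,\cH[j])=0\qquad\text{for all }j\ne0,1.
\end{equation}

Modules over a locally bounded category $R$ are finite-dimensional
contravariant functors. An automorphism $g$ of $R$ acts on them by
$M\mapsto Mg^{-1}$, so it sends the simple module $S_x$ to $S_{gx}$.
A \emph{model} of $\cD$ is a locally bounded category $R$ without simple
projective modules, equipped with an automorphism $\nu$ having finitely
many object orbits, natural isomorphisms
\begin{equation}\label{eq:Nakayama}
 R(y,\nu x)\cong DR(x,y),
\end{equation}
and a triangle equivalence $\smd R\simeq\cD$. We treat this equivalence as
an identification. The Serre functor of $\smd R$ is $\nu[-1]$, so the two
meanings of $\nu$ agree. By \eqref{eq:Nakayama}, $\nu$ commutes with every
automorphism of $R$ up to isomorphism. If $B$ is tilted of type $\Delta$,
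then $\widehat B$ is a model.

Let $R$ be a model, and put $\deg x=\deg S_x$. Since $\nu$ has degree $2$,
there are finitely many objects of each degree. Hence an automorphism of
$R$ is admissible if and only if its degree is nonzero. An arrow $x\to y$
of $R$ gives $\Hom_\cD(S_y,S_x[1])\ne0$, and then $\deg x\le\deg y$ by
\eqref{eq:hereditary}. Together with \eqref{eq:Nakayama}, this yields
\begin{align}
 R(x,y)\ne0\quad&\Longrightarrow\quad\deg x\le\deg y\le\deg x+2,
 \label{eq:degrees}\\
 \Ext_R^*(S_y,S_x)\ne0\quad&\Longrightarrow\quad\deg x\le\deg y.
 \label{eq:ext-degrees}
\end{align}

Let $g$ be an automorphism of $R$ of degree $r\ge1$, with monodromy $\rho$
defined by \eqref{eq:monodromy}. Put
\begin{equation}\label{eq:psi-phi}
 (\psi,\phi)=
 \begin{cases}
 (\nu,\ \rho)&\text{if $r$ is even},\\
 (\rho[1],\ \rho^2\tau^{-1})&\text{if $r$ is odd}.
 \end{cases}
\end{equation}
For even $r$ we have $\phi\cong\nu^{-r/2}g$. For odd $r$ we have
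$\psi\cong\nu^{-(r-1)/2}g$ and $\phi\cong\nu^{-1}\psi^2$. These formulas
define $\psi$ and $\phi$ as automorphisms of $R$. Up to isomorphism, they
commute and generate the same group as $g$ and $\nu$.

\section{Systems and rigidity}\label{sec:rigidity}

We show that a model and its automorphisms can be read off from $\cD$ and
the set of simple modules.

For a set $\cS$ of indecomposable objects of $\cD$, let $\cS_i$ be its
subset of objects of degree $i$. We call $\cS$ a \emph{system} if the
following conditions hold.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $\End(S)=\kk$ and $\Hom(S,S')=0$ for all distinct $S,S'\in\cS$.
\item $\nu\cS=\cS$, and every $\cS_i$ is finite.
\item $\cS_0\cup\cS_1$ generates $\cD$.
\end{enumerate}
The first two conditions imply
\begin{equation}\label{eq:semiorthogonal}
 \Hom^*(\cS_i,\cS_{i+1})=0\qquad\text{for all }i\in\ZZ.
\end{equation}
Indeed, let $S\in\cS_i$ and $S'\in\cS_{i+1}$. By \eqref{eq:hereditary} we
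need only consider $\Hom(S,S')$ and $\Hom(S,S'[-1])\cong D\Hom(S',\nu S)$.
Both vanish by (S1). The relation between simple-minded systems and such
decompositions is known for negative cluster categories; see \cite{CPP}.

\begin{lemma}\label{lem:system}
Suppose that $\cS$ satisfies \textup{(S1)} and \textup{(S2)}, and that
every object of $\cD$ is an iterated extension of objects of $\cS$. Then,
for large $N$, the object $X=\tau^N(\kk\Delta)[1]$ is a direct summand of
an iterated extension of objects of $\cS_0\cup\cS_1$. Hence $\cS$ is a
system. In particular, the simple modules of a model form a system.
\end{lemma}
\begin{proof}
For $j>i$ we have $\Hom(\cS_i,\cS_j[1])=0$. We can therefore reorder the
factors of $X$ so that their degrees increase. This gives triangles
\[
 Y\to X\to Z\to Y[1],\qquad Y'\to Y\to Y''\to Y'[1],
\]
where the factors of $Y'$ have degree at most $-1$, those of $Y''$ have
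degree $0$ or $1$, and those of $Z$ have degree at least $2$.
By \eqref{eq:hereditary}, $\Hom(\cS_j,X)=0$ for $j\le-1$ and
$\Hom(X,\cS_j)=0$ for $j\ge3$. For large $N$, the objects of $\cS_2[-2]$
are modules with respect to the section $X[-1]$, so also
$\Hom(X,\cS_2)=0$. Thus $Y\to X$ is a split epimorphism, and it factors
through $Y''$.
\end{proof}

Part (1) of the next proposition goes back to Peng--Xiao \cite{PX}. We
include a proof because we need the particular subcategory $C$.

\begin{proposition}\label{prop:rigidity}
Let $R$ and $R'$ be models.
\begin{enumerate}
\item The full subcategory $C$ of $R$ on the objects of degrees $0$ and
$1$ is tilted of type $\Delta$, and $R\cong\widehat C$.
\item A triangle equivalence $F\colon\smd R'\to\smd R$ which maps the set
of simple modules onto the set of simple modules is isomorphic to the
functor induced by an isomorphism $R'\to R$.
\item If an automorphism $u$ of $R$ induces a functor isomorphic to the
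identity of $\smd R$, then $u$ is isomorphic to the identity of $R$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The objects of $R$ are partitioned into the layers $\nu^iC$. By
\eqref{eq:degrees}, a nonzero morphism stays in a layer or goes to the next
one. The isomorphisms \eqref{eq:Nakayama} identify the bimodule between
consecutive layers with $DC$. Hence $R\cong\widehat C$.

Happel's functor $D^b(\md C)\to\smd\widehat C$ is fully faithful and
extends the inclusion of $\md C$ \cite[II.4.9]{Hap}. It is an equivalence
by (S3). It identifies $\md C$ with the full subcategory of iterated
extensions of simple modules of degrees $0$ and $1$. This subcategory
contains the object $X=\tau^{N-1}D(\kk\Delta)$ of Lemma~\ref{lem:system}.
Thus $\Hom(C,X[j])=0$ for $j\ne0$. This says that the tilting complex
$\tau^{1-N}C$ is a $\kk\Delta$-module. Hence $C$ is tilted.

(2) Identify $\smd R'$ with $\cD$ through $F$, and apply (1) to both
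models. Then $F$ restricts to an equivalence $\md C'\to\md C$. This is
induced by an isomorphism $C'\to C$, which extends to an isomorphism
$f\colon\widehat{C'}\to\widehat C$. The functor $f^{-1}F$ is isomorphic to
the identity on $\md C'$, which contains a shifted section. By (D3),
$F\cong f$.

(3) The automorphism $u$ fixes all objects. It induces a functor
isomorphic to the identity on each full subcategory $\md\nu^iC$. By
Yoneda's lemma, its restriction to each layer is isomorphic to the
identity. After replacing $u$ by an isomorphic functor, these restrictions
are identities. Then $u$ acts on the bimodule $DC$ between $\nu^iC$ and
$\nu^{i+1}C$ by a bimodule automorphism. This is a scalar
$\lambda_i\in\kk^\times$, since the centre of $C$ is $\kk$. Choose
$\mu_i\in\kk^\times$ with $\mu_{i+1}=\lambda_i\mu_i$ for all $i\in\ZZ$.
Multiplication by $\mu_i$ on the objects of $\nu^iC$ is an isomorphism from
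the identity to $u$.
\end{proof}

\section{Stable invariance of the monodromy type}\label{sec:invariance}

We prove the implication (b)~$\Rightarrow$~(c) in
Theorem~A(\ref{item:classification}).

Let $A=R/g$, where $R$ is a model and $\deg g=r\ge1$. Let $M$ be an
indecomposable nonprojective $R$-module of degree $i$. An epimorphism from
$M$ to a simple module is nonzero in $\smd R$. By \eqref{eq:hereditary},
the top of $M$ therefore lies in degrees $i$ and $i+1$. By
\eqref{eq:degrees}, $M$ is supported in degrees $i-2,\dots,i+1$. Thus $R$
is locally support-finite. By the theorems of Gabriel \cite{Gab} and
Dowbor--Skowro\'nski \cite{DS}, the push-down functor is dense and
identifies the Auslander--Reiten quiver of $A$ with the quotient of that of
$R$ by $g$. It induces a dense triangle functor $P\colon\cD\to\smd A$ with
\begin{equation}\label{eq:push-down}
 Pg\cong P,\qquad P\nu\cong\nu_AP,\qquad
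 \Hom(PX,PY)\cong\bigoplus_{i\in\ZZ}\Hom(X,g^iY),
\end{equation}
where $\nu_A$ is the Nakayama functor.

\begin{proposition}\label{prop:invariance}
Stably equivalent algebras $A=R/g$ and $A'=R'/g'$ have equivalent
monodromy types.
\end{proposition}
\begin{proof}
Let $\Phi\colon\smd A'\to\smd A$ be a linear equivalence. Put
$\sigma=\rho^{-1}\tau^{\lceil r/2\rceil}$, and define $\sigma'$ likewise.
The argument has two steps.

\smallskip\noindent
\textit{Claim 1. We have $r=r'$, and there is a linear equivalence
$u\colon\cC'\to\cC$ with $u\sigma'\cong\sigma u$.}
The quiver of irreducible morphisms of $\smd A$ depends only on the linear
category. Its components are the $r$ quivers $P\cC[i]$ with $0\le i<r$,
together with tubes or copies of $\ZZ A_\infty$. The former are exactly
the components which have no oriented cycle and whose vertices are covered
by finitely many two-sided infinite paths. Hence $r=r'$. The Serre functor
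$\mathbb S=\nu_A[-1]$ permutes these $r$ components cyclically. After
composing $\Phi$ with a power of $\mathbb S$, we may assume that it maps
$P'\cC'$ onto $P\cC$.

Since $P$ is dense, the last isomorphism in \eqref{eq:push-down} respects
the powers of the radical. In $\cD$, morphisms between different components
belong to $\rad^\infty$, and $\rad^\infty$ vanishes on $\cC$. Therefore $P$
induces an equivalence $\cC\to P\cC/\rad^\infty$, and $\Phi$ induces an
equivalence $u\colon\cC'\to\cC$. Moreover,
\[
 \mathbb S^rP\cong P\tau^r[r]\cong Pg^{-1}\tau^r[r]\cong P\sigma.
\]
Linear equivalences commute with Serre functors, so
$u\sigma'\cong\sigma u$.

\smallskip\noindent
\textit{Claim 2. There is a triangle equivalence $F\colon\cD'\to\cD$ with
$F\rho'\cong\rho F$.}
For $X\in\cC$ we have $\Hom(\cC,X[-1])=0$. Hence $\tau X$ is the kernel, in
the additive closure of $\cC$, of the minimal right almost split morphism
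to $X$. It follows that $u$ is an isomorphism of translation quivers. So
it maps a section $\Sigma'$ to a section $\Sigma$. The isomorphism
$H_{\Sigma'}\cong H_\Sigma$ gives a triangle equivalence $F$, which by (D2)
is isomorphic to $u$ on the successors of $\Sigma'$.

For large $N$, both $\tau^{-N}\Sigma'$ and $\sigma'\tau^{-N}\Sigma'$ consist
of successors of $\Sigma'$. Thus $F\sigma'\cong\sigma F$ on
$\tau^{-N}\Sigma'$, and hence on $\cD'$ by (D3). Since $F$ commutes with
$\tau$, the claim follows.
\end{proof}

\section{Square roots of the translation}\label{sec:roots}

In this section no model is given. We fix a triangle autoequivalence
$\rho$ of $\cD$ of degree $0$ such that $\phi=\rho^2\tau^{-1}$ has finite
order $N$ on $K_0(\cD)$.

A thick subcategory $\cA$ is called \emph{Lagrangian} if
\[
 \phi\cA=\cA,\qquad\cD=\langle\rho\cA,\cA\rangle.
\]
Then $\rho\cA=\cA^\perp$, so no Lagrangian is properly contained in
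another. Suppose that $\cA=\langle\cX,\cY\rangle$, where $\cX$ and $\cY$
are $\phi$-stable and generated by exceptional sequences. Serre duality
gives
\[
 \cD=\langle\rho\cX,\rho\cY,\cX,\cY\rangle
 =\langle\tau\cY,\rho\cX,\rho\cY,\cX\rangle,
 \qquad\tau\cY=\rho^2\cY.
\]
Hence $\langle\rho\cY,\cX\rangle$ and $\langle\cY,\rho^{-1}\cX\rangle$ are
Lagrangian. We call them \emph{rotations} of $\cA$. The inverse of a
rotation is a rotation.

We first construct one Lagrangian; sections adapted to roots of $\tau$ are
also used by Hanihara \cite{Han}. Choose a real function $h_0$ on the
vertices of $\cC$ which increases strictly along arrows and satisfies
$h_0(\tau X)=h_0(X)-2$. Objects of $\cC$ are determined by their classes
in $K_0(\cD)$, so $\rho^{2N}X\cong\tau^NX$ for all $X\in\cC$. The average
\[
 h(X)=\frac1{2N}\sum_{i=0}^{2N-1}h_0(\rho^iX)
\]
has the same two properties as $h_0$, and $h(\rho X)=h(X)-1$. Put
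\[
 I=h^{-1}[0,1),\qquad J=h^{-1}[1,2)=\rho^{-1}I,\qquad\Sigma=I\cup J.
\]
The set $\Sigma$ meets every $\tau$-orbit once. For an arrow $X\to Y$ with
$X\in\Sigma$, it contains $Y$ or $\tau Y$. Hence it is a section. The sets
$I$ and $J$ are $\phi$-stable, and $\Hom^*(J,I)=0$. Thus $\thick J$ is
Lagrangian, and so are its translates $\thick I$ and
\[
 \cL=\rho(\thick I)=(\thick I)^\perp.
\]
The category $\cL$ consists of the complexes of $H_\Sigma$-modules whose
cohomology is supported on $J$.

\begin{lemma}\label{lem:wide}
Let $\cA$ be Lagrangian, and let $H$ be the endomorphism algebra of any
section. Then $\cA\cap\md H$ is equivalent to the module category of a
finite acyclic quiver, and its simple objects generate $\cA$.
\end{lemma}
\begin{proof}
Every complex is the sum of its shifted cohomology modules. Hence
$\cA\cap\md H$ generates $\cA$ and is closed under kernels, cokernels and
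extensions. Since $\cD=\langle\cA,\rho^{-1}\cA\rangle$, the inclusion of
$\cA$ has a left adjoint $L$. We have $\Hom^*(LH,M)=\Hom(H,M)$ for all
$M\in\cA\cap\md H$. So $LH$ is a module and is a projective generator of
$\cA\cap\md H$. This category is hereditary, because its functor $\Ext^1$
is the restriction of $\Ext^1_H$ and is therefore right exact.
\end{proof}

\begin{theorem}\label{thm:transitive}
Any two Lagrangians are joined by a finite sequence of rotations.
\end{theorem}

The proof adapts the descent in the Bruhat graph by which
Baumeister--Dyer--Stump--Wegener \cite{BDSW} prove the Hurwitz transitivity
theorem of Igusa--Schiffler \cite{IS}. Claim~4 below is their argument.
Claim~3 is the additional step required by the square root.

\begin{proof}
We join an arbitrary Lagrangian to $\cL$. Put $H=H_\Sigma$, so that $\phi$
preserves $\md H$. A \emph{block} is a $\phi$-orbit $E$ of exceptional
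$H$-modules such that $\Hom^*$ vanishes between distinct members. A
\emph{block sequence} is a sequence $(E_1,\dots,E_m)$ of blocks which
generates a Lagrangian and satisfies $\Hom^*(E_j,E_i)=0$ for $j>i$. The
quotient of a finite acyclic quiver by an automorphism is acyclic. So
Lemma~\ref{lem:wide} shows that every Lagrangian is generated by a block
sequence, formed by the $\phi$-orbits of simple objects.

Let $\chi$ be the Euler form, and put $(v,w)=\chi(v,w)+\chi(w,v)$. Let $V$
be the space of $\phi$-fixed vectors in $K_0(\cD)\otimes\mathbb R$. For a
block $E$, let $\beta_E\in V$ be the sum of the classes of its members, and
let $t_E$ be the reflection of $V$ in $\beta_E$. This is the restriction to
$V$ of the product of the reflections in the members of $E$. The orbits $O$
of simple $H$-modules are blocks, and the vectors $\beta_O$ form a basis of
$V$. They are the simple roots for the symmetrizable generalized Cartan
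matrix with entries $2(\beta_O,\beta_{O'})/(\beta_O,\beta_O)$. Let $W$ be
its Weyl group, with length function $\ell$. Let $W_J$ be the standard
parabolic subgroup belonging to the orbits supported on $J$.

\smallskip\noindent
\textit{Claim 1. For every block $E$, the vector $\beta_E$ is a positive
real root of $W$.}
More generally, let $\beta$ be the sum of a $\phi$-orbit of pairwise
orthogonal positive real roots of $H$. Since $(\beta,\beta)>0$, we have
$(\beta,\beta_O)>0$ for some $O$. The product of the simple reflections in
$O$ commutes with $\phi$. It keeps every positive root of $H$ positive,
except for the simple roots in $O$. So either $\beta=\beta_O$, or
$t_O\beta$ is a sum of the same kind of smaller height. Induction proves
the claim.

\smallskip
To a block sequence we attach the reflections $t_i=t_{E_i}\in W$ and the
maps $z=t_1\cdots t_m$ and $\eta=z^{-1}\rho$ of $V$. For the block sequence
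of simple modules generating $\cL$, denote these maps by $c\in W_J$ and
$\theta$. Thus $\rho=z\eta=c\theta$.

\smallskip\noindent
\textit{Claim 2. We have $\eta^2=1$, and $\theta$ permutes the simple
roots.}
The product of the reflections of a complete exceptional sequence is the
Coxeter transformation $\tau$; see \cite{IS}. Apply this to
$(\rho E_1,\dots,\rho E_m,E_1,\dots,E_m)$. On $V$ we obtain
$\rho^2=\tau=\rho z\rho^{-1}z$, which is equivalent to $\eta^2=1$.

Use the coordinates $v_X=\chi(X,v)$ for $X\in\Sigma$. The element $c$ does
not change the coordinates in $I$. Hence
$(\theta v)_X=(\rho v)_X=v_{\rho^{-1}X}$ for all $X\in I$. Replacing $v$ by
$\theta v$ gives $(\theta v)_{\rho^{-1}X}=v_X$. So $\theta$ permutes the
coordinates, which proves the claim.

\smallskip
Left and right mutation through a block are equivalences between its two
perpendicular categories, and they commute with $\phi$ on objects. Up to
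shift, they therefore turn a neighbouring block into a block. On
reflections they give the moves
\begin{equation}\label{eq:Hurwitz}
 (t_i,t_{i+1})\longmapsto(t_it_{i+1}t_i,\ t_i),\qquad
 (t_i,t_{i+1})\longmapsto(t_{i+1},\ t_{i+1}t_it_{i+1}).
\end{equation}
These moves do not change the Lagrangian. Rotation at the last or the
first block gives, again up to shift, the moves
\begin{equation}\label{eq:rotation}
 (t_1,\dots,t_m)\longmapsto(\rho t_m\rho^{-1},t_1,\dots,t_{m-1})
 \quad\text{or}\quad(t_2,\dots,t_m,\rho^{-1}t_1\rho).
\end{equation}
Put $w_0=c$ and $w_i=t_iw_{i-1}$ for $1\le i\le m$. Among all block
sequences obtained from the given one by these moves, choose one for which
$\sum_i\ell(w_i)$ is minimal. Let $\cA$ be the Lagrangian it generates.

Let $t\ne t'$ be reflections of $W$, and let $W'$ be the subgroup they
generate. The reflections in $W'$ are the elements $(tt')^jt$ with
$j\in\ZZ$. Call $w\in W$ \emph{$W'$-reduced} if $\ell(uw)>\ell(w)$ for all
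these reflections $u$. Equivalently, $w^{-1}$ sends their positive roots to
positive roots. By Dyer \cite[Theorem~3.3 and Corollary~3.4]{Dyer}, each
coset $W'w$ has exactly one $W'$-reduced element.

\smallskip\noindent
\textit{Claim 3. We have $\ell(w_m)<\ell(w_{m-1})$.}
Put $t=t_m$, $t'=\eta t\eta$ and
\[
 \xi=t\eta=t_{m-1}\cdots t_1\rho=w_{m-1}\theta.
\]
Since $\eta=w_m\theta$ permutes the real roots, $t'$ is a reflection of
$W$. If $t=t'$, then $\eta\beta_{E_m}=\pm\beta_{E_m}$. This would put the
nonzero vector $\rho\beta_{E_m}=\pm z\beta_{E_m}$ in
$K_0(\rho\cA)\cap K_0(\cA)=0$. Hence $t\ne t'$. Let $W'$ be generated by
$t$ and $t'$. Then $\xi$ normalizes $W'$, and
\[
 \xi^2=tt',\qquad\xi^jt\xi^{-j}=(tt')^jt\quad\text{for all }j\in\ZZ.
\]

Apply the first move in \eqref{eq:rotation}, and carry the new first entry
to the end by the second move in \eqref{eq:Hurwitz}. This leaves
$t_1,\dots,t_{m-1}$ unchanged and conjugates the last entry by $\xi$.
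Iterating this operation or its inverse, we can replace $w_m$ by $uw_{m-1}$
for any reflection $u\in W'$, without changing any other $w_i$. By
minimality, it suffices to show that $w_{m-1}$ is not $W'$-reduced.

Suppose that it is. By Claim~2, $\xi^{-1}=\theta w_{m-1}^{-1}$ then sends
the positive roots of $W'$ to positive roots. These are again roots of
$W'$, since $\xi$ normalizes $W'$. Applying $\xi^{-1}$ twice shows that
$\xi^2=tt'$ is $W'$-reduced. So is the identity, and therefore $tt'=1$.
This is a contradiction.

\smallskip\noindent
\textit{Claim 4. For $1\le i<m$ we have
$\ell(w_i)<\max\{\ell(w_{i-1}),\ell(w_{i+1})\}$.}
The classes of an exceptional sequence are linearly independent, so
$t_i\ne t_{i+1}$. Let $W'$ be generated by these two reflections. By
iterating \eqref{eq:Hurwitz} we can replace $w_i$ by any element
$uw_{i-1}$, or equivalently by any element $uw_{i+1}$, with $u$ a
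reflection in $W'$. No other $w_j$ changes. The elements $w_{i-1}$ and
$w_{i+1}$ are distinct and lie in one coset of $W'$, so one of them is not
$W'$-reduced. Minimality gives the claim.

\smallskip
By Claims 3 and 4, $\ell(w_m)<\dots<\ell(w_0)$. Hence every $w_i$ lies
below $c$ in the Bruhat order, and so belongs to $W_J$. Then every $t_i$
belongs to $W_J$, and every $\beta_{E_i}$ is supported on $J$. Thus
$\cA\subseteq\cL$, which forces $\cA=\cL$.
\end{proof}

\begin{lemma}\label{lem:existence}
There is a system which is stable under $\psi=\rho[1]$.
\end{lemma}
\begin{proof}
Almost all indecomposable preprojective and preinjective
$H_\Sigma$-modules are sincere \cite[IX.5.6]{ASS}. Hence $\cL\cap\cC$ is
finite. Choose a section $\Sigma'$ of which all its objects are successors.
Then $\cL\cap\cH=\cL\cap\md H_{\Sigma'}$. Let $\cS_0$ be the set of simple
objects of this $\phi$-stable category. By Lemma~\ref{lem:wide}, it is
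finite and generates $\cL$. Put $\cS=\bigcup_i\psi^i\cS_0$. Condition (S1)
follows from \eqref{eq:hereditary} and $\Hom^*(\cL,\rho\cL)=0$. Condition
(S2) holds because $\nu\cong\psi^2\phi^{-1}$, and (S3) holds because $\cL$
is Lagrangian.
\end{proof}

\section{Lifting a system to a tilting subcategory}\label{sec:lifting}

Fix a model $R$, an automorphism $g$ of degree $r\ge1$, and a system $\cS$
with $g\cS=\cS$. We construct a second model, derived equivalent to $R$,
whose simple modules are the objects of $\cS$.

Define $\psi$ and $\phi$ by \eqref{eq:psi-phi}. The automorphism $\phi$
permutes the simple $R$-modules of degrees $0$ and $1$. These form a basis
of $K_0(\cD)$ by the proof of Proposition~\ref{prop:rigidity}(1). Hence
\begin{equation}\label{eq:finite-order}
 \phi\text{ has finite order on }K_0(\cD),
\end{equation}
and Section~\ref{sec:roots} applies when $r$ is odd.

Put $\cE=D^b(\md R)$, and let $\cP\subseteq\cE$ consist of the perfect
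complexes. Let $\pi\colon\cE\to\cE/\cP=\cD$ be the quotient functor
\cite{Ric89}. For all $T\in\cP$ and $Y\in\cE$ there is a natural
isomorphism
\begin{equation}\label{eq:Serre}
 \Hom(T,Y)\cong D\Hom(Y,\nu T).
\end{equation}
We use subcategories of $\cE$ on which $\pi$ is fully faithful, in the
manner of Orlov \cite{Orl}.

\begin{lemma}\label{lem:window}
Let $X,Y\in\cE$. If $\Hom^*(Y,\nu X)=0$, then $\pi$ induces an isomorphism
$\Hom^*(X,Y)\to\Hom^*(\pi X,\pi Y)$.
\end{lemma}
\begin{proof}
For all large $m$, truncating an injective resolution of $X$ gives a
triangle $M[-m]\to X\to T\to M[1-m]$ with $M\in\md R$ and $T\in\cP$. If $m$
is large relative to $Y$, then for $j=0,1$ we have
\[
 \Hom(T,Y[j])\cong D\Hom(Y[j],\nu T)\cong D\Hom(Y[j],\nu X)=0.
\]
Thus $\Hom(X,Y)\cong\Hom(M,Y[m])$, and the same holds after applying $\pi$.
If $Y$ is a module and $m\ge1$, then $\pi$ is bijective on $\Hom(M,Y[m])$.
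By the five lemma, this holds for any $Y$ once $m$ exceeds a bound
independent of $M$. Now apply this argument to all shifts of $Y$.
\end{proof}

\begin{proposition}\label{prop:lifts}
There are objects $\wS\in\cE$ with $\pi\wS\cong S$, for all $S\in\cS$,
which generate $\cE$ and satisfy $g\wS\cong\widetilde{gS}$,
$\nu\wS\cong\widetilde{\nu S}$ and
\begin{equation}\label{eq:directed}
 \Hom^*(\wS,\wS')=0\qquad\text{whenever }\deg S<\deg S'.
\end{equation}
\end{proposition}
\begin{proof}
Call a $\phi$-stable thick subcategory $\cU\subseteq\cE$ a \emph{window} if
the categories $\psi^i\cU$ generate $\cE$ and $\Hom^*(\cU,\psi^i\cU)=0$ for
all $i>0$. Since $\nu\cU$ is $\psi\cU$ or $\psi^2\cU$,
Lemma~\ref{lem:window} shows that $\pi$ is fully faithful on a window.
Put $\cB=\cS_0\cup\cS_1$ if $r$ is even, and $\cB=\cS_0$ if $r$ is odd.
We first find a window with $\pi\cU=\thick\cB$.

If $r$ is even, let $\cU$ be generated by the simple $R$-modules of degrees
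$0$ and $1$. It is a window by \eqref{eq:ext-degrees}, and
$\pi\cU=\cD=\thick\cB$.

If $r$ is odd, the simple $R$-modules of degree $0$ generate a window. Its
image is Lagrangian by \eqref{eq:semiorthogonal} and (S3), and so is
$\thick\cB$. By Theorem~\ref{thm:transitive}, it is enough to lift
rotations. Let $\cU$ be a window with Lagrangian image
$\langle\cX,\cY\rangle$. This decomposition lifts to a decomposition
$\cU=\langle\widetilde\cX,\widetilde\cY\rangle$ into $\phi$-stable
subcategories. The sequence
\[
 \dots,\ \psi\widetilde\cX,\ \psi\widetilde\cY,\ \widetilde\cX,\
 \widetilde\cY,\ \psi^{-1}\widetilde\cX,\ \psi^{-1}\widetilde\cY,\ \dots
\]
generates $\cE$ and has no nonzero morphisms from right to left. So
$\langle\psi\widetilde\cY,\widetilde\cX\rangle$ and
$\langle\widetilde\cY,\psi^{-1}\widetilde\cX\rangle$ are windows. Their
images are the two rotations.

In both cases $\cS$ is the disjoint union of the sets $\psi^i\cB$. For
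$S\in\psi^i\cB$, let $\wS$ be its unique preimage in $\psi^i\cU$. These
objects generate $\cE$. By uniqueness, their formation commutes with $\psi$
and $\phi$, and hence with $g$ and $\nu$. If $S$ and $S'$ lie in different
sets $\psi^i\cB$, then \eqref{eq:directed} is the window condition. If they
lie in the same set, it follows from \eqref{eq:semiorthogonal}.
\end{proof}

The next step is a version for $R$ of the construction of tilting
complexes by Rickard \cite{Ric02} and Al-Nofayee \cite{AlN}. Here each
complex is obtained from a single cone.

\begin{proposition}\label{prop:tilting}
There are objects $T_S\in\cP$ with $gT_S=T_{gS}$, for all $S\in\cS$, which
have the following properties.
\begin{enumerate}
\item $\Hom(T_S,\wS'[j])$ is $\kk$ if $S=S'$ and $j=0$, and is zero
otherwise.
\item The $T_S$ generate $\cP$, and $\Hom(T_S,T_{S'}[j])=0$ for $j\ne0$.
\item The full subcategory $\cT$ on the $T_S$ is a model. Its equivalence
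$\smd\cT\to\cD$ commutes with $g$ and maps the set of simple modules onto
$\cS$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cG\subseteq\cE$ consist of the iterated extensions of the objects
$\wS$. We proceed through four claims.

\smallskip\noindent
\textit{Claim 1. The category $\cG$ is the heart of a bounded
$t$-structure on $\cE$, and its simple objects are the $\wS$.}
If $\deg S\ge\deg S'$, then \eqref{eq:directed} and Lemma~\ref{lem:window}
give $\Hom^*(\wS,\wS')\cong\Hom^*(S,S')$. Combine this with
\eqref{eq:directed}, \eqref{eq:hereditary} and (S1). For $j\le0$, we find
that $\Hom(\wS,\wS'[j])$ is $\kk$ if $S=S'$ and $j=0$, and is zero
otherwise. In an iterated extension of shifts of the $\wS$, two adjacent
factors with increasing shifts can therefore be interchanged or cancelled.
This gives a bounded $t$-structure, with the stated heart and simple
objects, on the category of all such extensions. That category is
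idempotent complete by \cite{LC}. So it is thick, and it equals $\cE$.

\smallskip\noindent
\textit{Claim 2. There are objects $T_S\in\cP$ satisfying \textup{(1)}.}
After applying a power of $\nu$, we may assume that $S\in\cS_0\cup\cS_1$.
Let $\cW$ be generated by the lifts of $\cS_0\cup\cS_1$. Then
$\Hom^*(\cW,\nu^i\cW)=0$ for $i>0$. By Lemma~\ref{lem:window}, $\pi$ is
bijective on $\Hom^*(\cW,\nu^i\cW)$ for $i\le0$. By (S3), it induces
equivalences $\nu^i\cW\to\cD$ for all $i$.

By (S1), (S3), \eqref{eq:hereditary} and \eqref{eq:semiorthogonal}, the set
$\cS_0\cup\cS_1$ is a simple-minded collection in $\cD$. It therefore has a
dual silting object \cite{KY}. Thus there is $Q\in\cD$ such that, for
$S'\in\cS_0\cup\cS_1$, the space $\Hom(Q,S'[j])$ is $\kk$ if $S'=S$ and
$j=0$, and is zero otherwise. Let $Q_0\in\cW$ and $Q_{-1}\in\nu^{-1}\cW$ be
preimages of $Q$. Lift the identity of $Q$ to a morphism $Q_0\to Q_{-1}$,
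and form a triangle
\[
 T_S\longrightarrow Q_0\longrightarrow Q_{-1}\longrightarrow T_S[1].
\]
Then $\pi T_S=0$, so $T_S\in\cP$. Apply $\Hom^*(-,Y)$ with $Y\in\nu^i\cW$.
For $i>0$, both $Q_0$ and $Q_{-1}$ give zero. For $i<0$, the morphism
$Q_0\to Q_{-1}$ gives an isomorphism. For $i=0$, the object $Q_{-1}$ gives
zero, so $\Hom^*(T_S,Y)\cong\Hom^*(Q,\pi Y)$. This proves (1).

\smallskip\noindent
\textit{Claim 3. The object $T_S$ is the projective cover of $\wS$ in
$\cG$, and \textup{(2)} holds.}
By (1), $\Hom(T_S,\cG[j])=0$ for $j\ne0$. Since $\nu\cG=\cG$, the duality
\eqref{eq:Serre} also gives $\Hom(\cG[j],T_S)=0$ for $j\ne0$. Hence $T_S$
lies in $\cG$, and it is projective there with top $\wS$. This proves the
vanishing in (2). It also shows that $gT_S\cong T_{gS}$ and
$\nu T_S\cong T_{\nu S}$. As $g$ acts freely on $\cS$, we may arrange that
$gT_S=T_{gS}$.

Let $0\ne X\in\cP$. The number $d(X)=\sum_S\dim\Hom^*(X,\wS)$ is finite,
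since the $\wS$ have finite support and form finitely many $\nu$-orbits.
Let $H^j(X)\in\cG$ be the highest nonzero cohomology of $X$ for the
$t$-structure of Claim~1, and let $\wS$ be a simple quotient of it. By
projectivity there is a morphism $T_S[-j]\to X$ whose composite with
$X\to\wS[-j]$ is nonzero. By (1), its cone $X'$ satisfies $d(X')=d(X)-1$.
Induction on $d(X)$ shows that the $T_S$ generate $\cP$.

\smallskip\noindent
\textit{Claim 4. Assertion \textup{(3)} holds.}
The objects of $\cG$ have finite length. Together with \eqref{eq:Serre},
this shows that $\cT$ is locally bounded and that $\nu$ induces an
automorphism of $\cT$ satisfying \eqref{eq:Nakayama}. It has finitely many
orbits by (S2). The restricted Yoneda functor is an equivalence
$\cG\to\md\cT$ commuting with $g$. No $\wS$ is projective, because
$\pi\wS\ne0$.

The category $\cG$ has enough projectives, and $\Hom(T_S,\cG[j])=0$ for
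$j>0$. Hence its inclusion extends to a triangle equivalence
$D^b(\cG)\to\cE$ \cite[Proposition~3.1.16]{BBD}. By (2), this equivalence
maps the perfect complexes onto $\cP$. By \cite{Ric89}, the restriction of
$\pi$ to $\cG$ therefore induces a triangle equivalence $\smd\cT\to\cD$. It
commutes with $g$ because $\pi$ does, and it sends $\wS$ to $S$.
\end{proof}

\begin{corollary}\label{cor:derived}
There is a standard derived equivalence from $\cT/g$ to $R/g$ whose induced
stable equivalence maps the set of simple modules onto $P\cS$.
\end{corollary}
\begin{proof}
Write $P$ also for the push-down of complexes. The formula
$\Hom(PX,PY)\cong\bigoplus_i\Hom(X,g^iY)$ holds for $X\in\cP$ and
$Y\in\cE$. Let $T$ be the sum of the $PT_S$ over representatives of the
$g$-orbits in $\cS$. By Proposition~\ref{prop:tilting}(2), it is a tilting
complex with endomorphism algebra $\cT/g$. Take a standard derived
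equivalence sending $\cT/g$ to $T$ \cite{Ric91}. By
Proposition~\ref{prop:tilting}(1), it sends the simple modules to the
complexes $P\wS$. Their images in the stable category are the objects $PS$.
\end{proof}

\section{The classification and the lifting theorem}\label{sec:proof}

We now prove the three parts of Theorem~A. Write $A=R/g$ and $A'=R'/g'$.

\begin{proof}[Proof of Theorem~A\textup{(\ref{item:classification})}]
The implication (a)~$\Rightarrow$~(b) is due to Rickard \cite{Ric89}, and
(b)~$\Rightarrow$~(c) is Proposition~\ref{prop:invariance}.

Assume (c). Then $Fg'\cong gF$ for some triangle equivalence
$F\colon\cD'\to\cD$. By Lemma~\ref{lem:system}, $F$ maps the simple
$R'$-modules onto a $g$-stable system $\cS$. Let $\cT$ be the model given
by Proposition~\ref{prop:tilting}. Then $F$ yields a triangle equivalence
$\smd R'\to\smd\cT$ which matches the simple modules and intertwines $g'$
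with $g$. By Proposition~\ref{prop:rigidity}(2), it is induced by an
isomorphism $f\colon R'\to\cT$. By Proposition~\ref{prop:rigidity}(3),
$fg'f^{-1}\cong g$. Isomorphic admissible automorphisms have isomorphic
orbit algebras, so $A'\cong\cT/g$. Corollary~\ref{cor:derived} gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~A\textup{(\ref{item:realization})}]
Necessity is \eqref{eq:finite-order}. Conversely, suppose that $\phi$ has
finite order on $K_0(\cD)$, and put
$\gamma=\tau^{\lfloor r/2\rfloor}\rho[r]$. We need a model whose set of
simple modules is $\gamma$-stable.

If $r$ is even, average the function $h_0$ of Section~\ref{sec:roots} over
the powers of $\phi$. The preimage of $[0,2)$ is a $\phi$-stable section
$\Sigma$, and $\widehat{H_\Sigma}$ is such a model. If $r$ is odd,
Lemma~\ref{lem:existence} gives a $\gamma$-stable system. Apply
Proposition~\ref{prop:tilting} to this system, the model
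$\widehat{\kk\Delta}$ and the automorphism $\nu$. This gives such a model.

By Proposition~\ref{prop:rigidity}, the model is the repetitive category of
a tilted algebra, and $\gamma$ is induced by one of its automorphisms. This
automorphism has degree $r$, so it is admissible. Its monodromy is $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~A\textup{(\ref{item:lifting})}]
Let $\cM$ be a $\nu_A$-stable simple-minded system in $\smd A$. Let $\cS$
be the set of indecomposable objects $S$ of $\cD$ with $PS\in\cM$. Then
$P\cS=\cM$ by density. By \eqref{eq:push-down}, $\cS$ is $g$-stable and
satisfies (S1) and (S2).

Let $\cM_m$ be the class of iterated extensions of at most $m$ members of
$\cM$. We recall an observation of Dugas \cite{Dug}: if $M\in\cM_m$,
$U\in\cM$ and $f\colon M\to U$ is nonzero, then the cocone of $f$ lies in
$\cM_{m-1}$. To see this, take a triangle $U'\to M\to M'\to U'[1]$ with
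$U'\in\cM$ and $M'\in\cM_{m-1}$. If the composite $U'\to U$ is nonzero, it
is invertible and the cocone is $M'$. Otherwise $f$ factors through $M'$,
and induction and the octahedral axiom apply.

Now let $0\ne X\in\cD$ with $PX\in\cM_m$. Then $PX$ has a nonzero morphism
to a member of $\cM$. By \eqref{eq:push-down}, there is a morphism $X\to S$
with $S\in\cS$ whose push-down is nonzero. Its cocone $X'$ satisfies
$PX'\in\cM_{m-1}$. By induction, $X$ is an iterated extension of objects of
$\cS$. So $\cS$ is a system by Lemma~\ref{lem:system}.
Corollary~\ref{cor:derived} gives an algebra $A''=\cT/g$ and a standard
derived equivalence whose induced stable equivalence $\Psi$ maps the simple
$A''$-modules onto $\cM$. The algebra $A''$ is of tilted type by
Proposition~\ref{prop:rigidity}(1). This proves the first assertion.

The second assertion follows by Okuyama's method; compare
\cite[\S2]{CKL}. The triangle equivalence $\Phi$ commutes with the Serre
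functor and the shift, and hence with the Nakayama functor. So it maps the
simple $\Lambda$-modules onto a set $\cM$ as above. The equivalence $\Psi$
is of Morita type \cite{Ric91}, and $\Psi^{-1}\Phi$ sends simple modules to
simple modules. By Linckelmann \cite[Theorem~2.1]{Lin}, a stable
equivalence of Morita type with this property between connected nonsimple
selfinjective algebras is induced by a Morita equivalence. Hence
$\Lambda\cong A''$, and $\Phi$ lifts.
\end{proof}

\section{The Euclidean list and the published classifications}
\label{sec:list}

Let $G$ be the group of isomorphism classes of triangle autoequivalences of
$\cD$ of degree $0$. Fix $r\ge1$, and let $\varepsilon\in\{0,1\}$ be its
residue modulo $2$. By Theorem~A, the derived equivalence classes of
algebras with the given $\cD$ and $r$ correspond to the conjugacy classes
of those $\rho\in G$ for which $\phi$ has finite order on $K_0(\cD)$. We
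compute these classes.

\begin{corollary}\label{cor:tree}
Let $\Delta$ be a Euclidean or wild tree, with its vertices coloured in two
colours so that neighbours differ. The derived equivalence classes of type
$\Delta$ and degree $r$ correspond to the conjugacy classes of those
automorphisms of the underlying graph which preserve the colours if $r$ is
even, and exchange them if $r$ is odd. In Euclidean type their numbers are
as follows:
\[
\begin{array}{c|ccccc}
 &\widetilde D_m,\ m\text{ even}&\widetilde D_m,\ m\text{ odd}
 &\widetilde E_6&\widetilde E_7&\widetilde E_8\\ \hline
 r\text{ even}&5&3&3&2&1\\
 r\text{ odd}&0&2&0&0&0
\end{array}
\]
\end{corollary}
\begin{proof}
For a tree, $G$ is the automorphism group of the translation quiver
$\ZZ\Delta$ \cite{MY}. Label its vertices by the pairs $(x,i)$ in which the
parity of $i$ is the colour of $x$, so that $\tau(x,i)=(x,i-2)$. Its
automorphisms are the maps $(x,i)\mapsto(sx,i-j)$. Here $s$ is a graph
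automorphism, and $j$ is even if and only if $s$ preserves the colours. The
finiteness condition is $j=\varepsilon$. This proves the first assertion.

The graph automorphism groups of $\widetilde D_4$, $\widetilde E_6$,
$\widetilde E_7$ and $\widetilde E_8$ are the symmetric groups on $4$, $3$,
$2$ and $1$ letters, and they preserve the colours. For $\widetilde D_m$
with $m\ge5$, the group is dihedral of order $8$. Three of its conjugacy
classes fix the two branch vertices, and two exchange them. The latter
exchange the colours exactly when $m$ is odd.
\end{proof}

\begin{corollary}\label{cor:cycle}
Let $\Delta=\widetilde A_{p,q}$ with $p\ge q\ge1$, and put $d=\gcd(p,q)$.
Algebras of type $\Delta$ and degree $r$ exist if and only if $r(p+q)/d$ is
even. Their derived equivalence classes are then parametrized as follows.
\begin{enumerate}
\item If $p=q=1$, by the conjugacy classes of $\mathrm{PGL}_2(\kk)$.
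\item If $p>q=1$, by the maps $z\mapsto az$ with $a\in\kk^\times$, and the
map $z\mapsto z+1$.
\item If $p>q\ge2$, by $\ZZ/d\ZZ\times\kk^\times$.
\item If $p=q\ge2$, by $\ZZ/p\ZZ\times\kk^\times$ modulo
$(j,a)\sim(\varepsilon-j,a^{-1})$, and one further class.
\end{enumerate}
\end{corollary}
\begin{proof}
Here $\cH$ is the category of coherent sheaves on the weighted projective
line $\mathbb X$ with weights $p,q$. By Lenzing--Meltzer \cite{LM},
$G=L\rtimes\Aut\mathbb X$. The abelian group $L$ has generators $x,y$ and
relation $px=qy$, and $\tau=-x-y$. The group $\Aut\mathbb X$ consists of
the weight-preserving elements of $\mathrm{PGL}_2(\kk)$.

The homomorphism $e\colon L\to\ZZ$ with $e(x)=q/d$ and $e(y)=p/d$ is
surjective, and its kernel is cyclic of order $d$. An element $(l,\alpha)$
of $G$ has finite order on $K_0(\cD)$ if and only if $e(l)=0$. For
$\rho=(l,\alpha)$, the finiteness condition is therefore
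$2e(l)=-\varepsilon(p+q)/d$. It has $d$ solutions $l$ if $r(p+q)/d$ is
even, and none otherwise.

In cases (1)--(3) the product is direct, and $\Aut\mathbb X$ is
$\mathrm{PGL}_2(\kk)$, the affine group and $\kk^\times$, respectively.
This gives the stated classes. In case (4), write
$l=-\varepsilon x+j(x-y)$. The group $\Aut\mathbb X$ consists of the maps
$z\mapsto az$, which fix $L$, and the maps $z\mapsto a/z$, which exchange
$x$ and $y$. If $\alpha(z)=az$, conjugation either fixes $(j,a)$ or replaces
it by $(\varepsilon-j,a^{-1})$. If $\alpha(z)=a/z$, conjugation by
$z\mapsto bz$ multiplies $a$ by $b^2$, and conjugation by $x$ changes $j$
by $1$. So these elements form one class.
\end{proof}

\begin{remark}\label{rem:Kronecker}
In case (1) our invariant is that of \cite{Asa26}. Number the objects of
the repetitive Kronecker category $R$ by $\ZZ$, and put $V_i=R(i,i+1)$.
For a line $\kk u\subseteq V_i$, let $M_u$ be the image of
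$u\colon R(-,i)\to R(-,i+1)$. It is a simple regular module over a
Kronecker subcategory. If $0\ne v\in V_{i+1}$ and $vu=0$, then
\[
 0\longrightarrow M_u\longrightarrow R(-,i+1)\longrightarrow M_v
 \longrightarrow0
\]
is exact. Thus the zero-product transport $\kk u\mapsto\kk v$ is the action
of $[1]$. Also $gM_u\cong M_{gu}$ and $\tau M_u\cong M_u$. Hence $\rho$ acts
on $\mathbb P(V_0)$ as Asashiba's projective monodromy. His nonstandard
algebra $\Omega(1)$ has $r=1$ and represents the nontrivial unipotent
class. By the two corollaries, nontrivial unipotent classes of
$\mathrm{PGL}_2(\kk)$ enter the parametrization of type $\widetilde A_{p,q}$
only for $q=1$, apart from the exchange of the two weighted points in
characteristic $2$.
\end{remark}

We end by locating the earlier results within Theorem~A. The twisted and
generalized multifold extensions classified by Asashiba \cite{Asa02} and
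Asashiba--Kimura \cite{AK} are the case where $\Delta$ is a tree and $r$ is
even. Bocian--Holm--Skowro\'nski \cite{BHS04,BHS06} treat weakly symmetric
algebras of Euclidean type and one-parametric algebras, for which $r\le2$.
The stable classification in the weakly symmetric domestic case is due to
Zhou--Zimmermann \cite{ZZ} and Bocian--Skowro\'nski \cite{BS16}. Recent
work classifies Brauer graph algebras up to stable equivalence of Morita
type \cite{LCLX}, classifies many fractional Brauer graph algebras up to
derived equivalence \cite{Xing}, and constructs the simple-minded systems
over domestic Brauer graph algebras \cite{Zha}. These algebras are special
biserial, and they meet our class only in Euclidean type. Theorem~A covers
every non-Dynkin quiver, every degree and every monodromy.

For generators of the form $\varphi\nu$ with $\varphi$ positive, the class
of orbit algebras of tilted type was known to be closed under stable
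equivalence; see \cite{PX,SY}. The closure assertion in
Theorem~A(\ref{item:lifting}) has no restriction on the generator, but it
is proved only for stable equivalences of Morita type. We make no claim
about selfinjective algebras of tubular or wild canonical type.

\end{document}
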